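\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BW}{\mathbb{B}_W}
\newcommand{\Vreg}{V^{\mathrm{reg}}}
\newcommand{\hreg}{\mathfrak{h}^*_{\mathrm{reg}}}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Stability conditions for subquotients of $\cO$]{Stability conditions for Gelfand--Kirillov subquotients of category $\cO$: a short proof}
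\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nandakumar showed that the Gelfand--Kirillov subquotients of category $\cO$ carry a real variation of stability conditions, and a braid-equivariant family of Bridgeland stability conditions. We give a short proof of both results. It rests on the character of a Verma module, the ordinary Laplace operator, and one triangle identity for translation functors. We also show that continuity of the Bridgeland family, which holds on the interior of its domain, can fail at the remaining points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridgeland \cite{Br1} attached to a triangulated category $\cC$ a complex manifold $\Stab(\cC)$ of stability conditions. Anno, Bezrukavnikov and Mirkovi\'c \cite{ABM} introduced a real counterpart, in which t-structures are indexed by the alcoves of a hyperplane arrangement, and wall-crossing is governed by the zeros of a polynomial central charge. Their example comes from Springer fibers, and was later extended to faces of higher codimension in \cite{BL}. Zhao \cite{Zh} gave examples from rational Cherednik algebras. This paper concerns the example found by Nandakumar \cite{N} in category $\cO$.

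\subsection{The main construction}
Let $\cO_0^d$ be the category of modules of Gelfand--Kirillov dimension at most $d$ in the principal block, modulo those of smaller dimension, and let $\cC=D^b(\cO_0^d)$. The braid group $\BW$ acts on $\cC$, and this produces a t-structure for each Weyl chamber. The leading coefficients of the growth of translated modules are interpolated by a polynomial central charge $Z$.

\begin{mainthm}[\cite{N}] \
\begin{enumerate}
\item These t-structures and the central charge $Z$ form a real variation of stability conditions on $\cC$.
\item They extend uniquely to a $\BW$-equivariant family of Bridgeland stability conditions whose central charge is a given complexification of $Z$. The family is parametrized by a covering of a subset $\Vreg$ of the complex hyperplane complement.
\end{enumerate}
\end{mainthm}

The precise statements are Theorems \ref{T1} and \ref{T2}. The second needs one correction. In \cite[\S4.3]{N} the family is called a map of manifolds, but in rank at least two the set $\Vreg$ defined there is not open: it omits an ``almost regular'' condition imposed in \cite{ABM}. We construct the family on the whole covering of $\Vreg$, and prove that it is a map of manifolds over the interior of $\Vreg$. Continuity at the other points is false in general (Example \ref{counter}).

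\subsection{Proof of main results}
The proof in \cite{N} has four substantial inputs. We replace each by an elementary argument.
\begin{itemize}
\item Orbital varieties and Springer fibers are used there to define leading coefficients. We use only that a growth function is nondecreasing.
\item The theory of $W$-harmonic polynomials is replaced by one application of the Laplacian to an exponential.
\item The wall-crossing axiom is checked there by translating simple modules to a wall, comparing their Gelfand--Kirillov dimensions, and following them under the braid action. We observe instead that the wall-crossing functor is exact for \emph{both} adjacent t-structures. The axiom then follows formally, with no information about simple modules.
\item Continuity is proved there by deforming stability conditions and tracking stable objects. We rotate the upper half-plane slightly, after which a single heart serves on both sides of a wall.
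\end{itemize}

Several ideas are borrowed. Reading growth from the Taylor expansion of a character is the method of \cite[\S3]{N}, and goes back to work such as \cite{V,J,K}. Using harmonicity to get strict positivity and to exclude double zeros is due to \cite{ABM}. The splitting behind Lemma \ref{exact} is familiar from \cite{R}; compare also \cite[\S2.3]{BL}. Lemmas \ref{cont} and \ref{tilt} are variants of the description of finite length hearts and their tilts in \cite[\S5]{Br2} and \cite{W}. All of these steps are proved below. We quote only standard facts on category $\cO$, the braid relations, Brieskorn's theorem, and the foundations in \cite{Br1}.

\section{Statement of main results}

\subsection{Gelfand--Kirillov dimension and leading coefficients}
Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a complex semisimple Lie algebra, with Weyl group $W$ and $N$ positive roots. Let $\rho$ and $\check\rho$ be the half-sums of the positive roots and coroots, and put $\hgt\alpha=\langle\alpha,\check\rho\rangle$. For $\lambda$ in the set $\Lambda^+$ of dominant integral weights, $\cO_\lambda$ is the block containing the Verma modules $\Delta(w\cdot\lambda)$, $w\in W$. Their classes form a basis of $K^0(\cO_\lambda)$.

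Given $0\ne M\in\cO_\lambda$, choose a finite-dimensional subspace $M_0$ with $U(\mathfrak n^-)M_0=M$. The Gelfand--Kirillov dimension $\GK(M)$ is the degree of growth of $\dim U_n(\mathfrak g)M_0$, where $U_n(\mathfrak g)$ is the PBW filtration. Now filter $U(\mathfrak n^-)$ by giving the root vector $F_\alpha$ degree $\hgt\alpha$, and put
\[
M_n=U(\mathfrak n^-)^{\le n}M_0,\qquad \LC(M)=\lim_{n\to\infty}\frac{\dim M_n}{n^{\GK(M)}}.
\]
Lemma \ref{taylor} shows that the limit exists. In \cite{N} the leading coefficient is read from $\dim M_n/M_{n-1}$ instead. This only rescales the central charge by a positive constant (Remark \ref{diff}), which affects neither theorem.

Fix $0\le d\le N$. The modules in $\cO_0$ with $\GK\le d$, and those with $\GK<d$, form Serre subcategories. Write
\[
\cA=\cO_0^d=\cO_0^{\le d}/\cO_0^{<d},\qquad \cC=D^b(\cA).
\]
The category $\cA$ has finite length and finitely many simple objects.

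\subsection{Braid group action}
We use the following facts from \cite[Ch.~7]{H}. Translation functors are exact, and $T_{\lambda\to\mu}$ is biadjoint to $T_{\mu\to\lambda}$. They do not increase $\GK$, being summands of tensor products with finite-dimensional modules. For $\lambda\in\Lambda^+$, the functor $T_{0\to\lambda}$ is an equivalence with inverse $T_{\lambda\to0}$, so it preserves $\GK$. It sends $\Delta(w\cdot0)$ to $\Delta(w\cdot\lambda)$. For a simple reflection $s$ and an integral $\mu$ on the $s$-wall only, the wall-crossing functor $R_s=T_{\mu\to0}T_{0\to\mu}$ satisfies
\begin{equation}\label{verma}
[R_s\Delta(w\cdot0)]=[\Delta(w\cdot0)]+[\Delta(ws\cdot0)].
\end{equation}

Let $\eta:\mathrm{Id}\to R_s$ be the unit of adjunction, and let $\Phi_s$ be its cone, a two-term complex of functors. Up to homotopy equivalence, the complexes $\Phi_s$ are invertible and satisfy the braid relations. This is proved for Soergel bimodules in \cite[\S3.2]{R}, and carried to $\cO_0$ by Soergel's functor in \cite[\S4]{R}. All terms involved are composites of the $R_s$, so the homotopy equivalences descend to $\cA$. We obtain a left action $\Phi$ of $\BW$ on $\cC$, up to isomorphism, with $\Phi(\tilde s)=\Phi_s$. We write $\bar b\in W$ for the image of $b\in\BW$, and $\tilde w\in\BW$ for the positive lift of $w\in W$.

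\subsection{The central charge map}
Let $V=\mathfrak h^*_{\mathbb R}$, with a $W$-invariant inner product and Laplacian $\nabla^2$. We use the coordinate $x=\lambda+\rho$, in which the dot action is linear. The alcoves of the coroot arrangement are then the chambers $wA$, where $A$ is the open dominant chamber. For a map $Z:V\to(K^0(\cC)\otimes\mathbb R)^*$, write $Z_M(x)=\langle Z(x),[M]\rangle$.

\begin{proposition}\label{Z}
There is a unique polynomial map $Z$ such that
\[
Z_M(\lambda+\rho)=\LC(T_{0\to\lambda}M)
\]
for all $\lambda\in\Lambda^+$ and all $M\in\cO_0$ with $\GK(M)=d$. For $M\in\cC$ it has the following properties.
\begin{enumerate}
\item[(a)] $Z_{R_sM}(x)=Z_M(x)+Z_M(sx)$, and $Z_{\Phi(b)M}(\bar bx)=Z_M(x)$ for $b\in\BW$.
\item[(b)] If $0\neq M\in\cA$, then $Z_M>0$ on $A$.
\item[(c)] If $Z_M$ vanishes to order at least two on a hyperplane, then $Z_M=0$.
\end{enumerate}
\end{proposition}

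\subsection{Main results}
Of two adjacent alcoves, the \emph{upper} one lies on the same side of their common wall as a fixed alcove $V^+$.

\begin{definition}[{\cite{ABM}, \cite[\S2.4]{N}}]
A \emph{real variation of stability conditions} consists of a polynomial map $Z$ and a bounded t-structure $\tau(D)$ on $\cC$ for each alcove $D$, subject to two conditions.
\begin{enumerate}
\item[(i)] $Z_M>0$ on $D$ for each nonzero $M$ in the heart of $\tau(D)$.
\item[(ii)] Let $D'$ be adjacent to $D$ and above it, with common wall $H$. Let $\cC_n$ consist of the objects all of whose $\tau(D)$-cohomology objects $M$ have $Z_M$ vanishing to order at least $n$ on $H$. Then the truncations of $\tau(D')$ preserve $\cC_n$, and the t-structures induced by $\tau(D)$ and $\tau(D')$ on $\cC_n/\cC_{n+1}$ differ by the shift $[n]$.
\end{enumerate}
\end{definition}

\begin{thm}\label{T1}
Let $V^+=A$, and let $\tau(wA)$ be the t-structure with heart $\Phi(\tilde w)\cA$. Then $(Z,\tau)$ is a real variation of stability conditions on $\cC$.
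\end{thm}

With these data, the shift $[n]$ carries the upper heart to the lower one. The opposite convention, used in \cite{ABM}, is obtained by taking $V^+=-A$.

For the second theorem, identify $\mathfrak h^*$ with $V\times V$, with $W$ acting diagonally. The hyperplane complement $\hreg$ consists of the pairs $(x,y)$ for which no coroot vanishes on both $x$ and $y$. As in \cite[\S4.3]{N}, put
\begin{gather*}
\mathbf Z(x,y)=Z(x)+iZ(y),\\
S=(A\times V)\cup(\overline A\times A),\qquad \Vreg=\bigsqcup_{w\in W}wS\subset\hreg .
\end{gather*}
The set $S$ is convex. The interior $V^\circ$ of $\Vreg$ consists of its points $(x,y)$ with $x$ on at most one coroot hyperplane.

Let $\pi$ be the universal covering map of $\hreg$, and fix a lift $\tilde S$ of $S$. By Brieskorn's theorem \cite{Bk}, $\BW=\pi_1(\hreg/W)$ acts on the covering, and
\[
\widetilde{\Vreg}:=\pi^{-1}(\Vreg)=\bigsqcup_{b\in\BW}b\tilde S .
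\]
We orient the generators as in \cite{N}. Suppose that a path starts in $\tilde S$, and that $x$ passes from $A$ to $sA$ through their common wall at a moment when $\langle y,\check\alpha_s\rangle>0$. Then the path ends in $\tilde s^{-1}\tilde S$.

Let $\Stab(\cC)$ be the space of locally finite stability conditions, and let $\overline\pi:\Stab(\cC)\to\Hom(K^0(\cC),\mathbb C)$ be the central charge map.

\begin{thm}\label{T2}
There is a unique map $\imath:\widetilde{\Vreg}\to\Stab(\cC)$ that is continuous on $\tilde S$ and satisfies:
\begin{enumerate}
\item $\overline\pi\circ\imath=i\,\mathbf Z\circ\pi$;
\item the t-structure of $\imath(z)$ is $\tau(wA)$ for $z\in\tilde w\tilde S$;
\item $\imath$ is $\BW$-equivariant.
\end{enumerate}
Its restriction to the manifold $\pi^{-1}(V^\circ)$ is real-analytic, and is the only continuous map on that manifold satisfying (1)--(3). For both uniqueness statements it is enough to impose (2) at one point over $A\times V$.
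\end{thm}

\section{Leading coefficients and the central charge}

Put $\kappa=\prod_{\alpha>0}\hgt\alpha$.

\begin{lemma}\label{taylor}
Let $\lambda\in\Lambda^+$ and $x=\lambda+\rho$. Let $0\ne M\in\cO_\lambda$ have class $\sum_wa_w[\Delta(w\cdot\lambda)]$, and put $m=\GK(M)$. Then $\LC(M)$ exists, is positive, and does not depend on $M_0$. Moreover,
\[
\sum_wa_w\,e^{t\langle wx,\check\rho\rangle}\sim m!\,\kappa\,\LC(M)\,t^{N-m}\qquad(t\to0^+).
\]
\end{lemma}

\begin{proof}
Let $G_n$ be the sum of the weight spaces of $M$ whose weights $\nu$ satisfy $\langle\lambda-\nu,\check\rho\rangle\le n$, and let $g(n)=\dim G_n$. The character formula for Verma modules gives
\begin{equation}\label{series}
(1-q)\sum_{n\ge0}g(n)q^n=\frac{\sum_wa_w\,q^{\langle x-wx,\check\rho\rangle}}{\prod_{\alpha>0}(1-q^{\hgt\alpha})}.
\end{equation}
All poles are roots of unity. So for large $n$, the function $g$ is polynomial on each residue class modulo some integer. Since $g$ is nondecreasing, these polynomials share one leading term $cn^r$, with $c>0$.

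Choose $a$ and $b$ with $M_0\subset G_a\subset M_b$. Comparing weights in $M=U(\mathfrak n^-)G_a$ gives $G_n\subset U(\mathfrak n^-)^{\le n}G_a$. If $h$ is the largest height of a root, it follows that
\[
G_n\subset U_n(\mathfrak g)G_a\subset G_{a+hn},\qquad G_n\subset M_{n+b},\qquad M_n\subset G_{n+a}.
\]
Thus $r=m$ and $c=\LC(M)$. Since $g(n)\sim cn^m$, the left side of \eqref{series} is asymptotic to $m!\,c\,(1-q)^{-m}$ as $q\to1^-$. Put $q=e^{-t}$, and note that the denominator on the right is asymptotic to $\kappa t^N$.
\end{proof}

\begin{remark}\label{diff}
The same argument gives the leading term of $\dim M_n/M_{n-1}$, when $M$ is simple with $\GK(M)=d>0$ and $M_0$ is its highest weight line. Indeed, some $F_\alpha$ with $\alpha$ simple acts injectively. Otherwise they would all act locally nilpotently, and $M$ would be finite-dimensional. So $\dim M_n/M_{n-1}$ is nondecreasing and has a single leading term. By summation, this term is $d\,\LC(M)\,n^{d-1}$.
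\end{remark}

\begin{proof}[Proof of Proposition \ref{Z}]
For $M\in\cO_0^{\le d}$ of class $\sum_wa_w[\Delta(w\cdot0)]$, expand
\[
f_M(x,t)=\sum_wa_w\,e^{t\langle wx,\check\rho\rangle}=\sum_{j\ge0}P_M^j(x)\,t^j .
\]
Here $P^j_M$ is a homogeneous polynomial of degree $j$, additive in $M$. Put $k=N-d$ and
\[
Z_M=P_M^k/(d!\,\kappa).
\]
Apply Lemma \ref{taylor} to $T_{0\to\lambda}M$, for $\lambda\in\Lambda^+$. It shows that $P_M^j(\lambda+\rho)=0$ for $j<k$. It also shows that $Z_M(\lambda+\rho)$ equals $\LC(T_{0\to\lambda}M)$ if $\GK(M)=d$, and is zero if $\GK(M)<d$. The set $\rho+\Lambda^+$ is Zariski dense. Hence $P^j_M=0$ for $j<k$, the map $Z$ descends to $K^0(\cA)=K^0(\cC)$, and it is unique.

By \eqref{verma}, $f_{R_sM}(x,t)=f_M(x,t)+f_M(sx,t)$. Since $[\Phi_sM]=[R_sM]-[M]$, this proves (a).

The linear forms $x\mapsto\langle wx,\check\rho\rangle$ all have the same norm, so
\[
\nabla^2f_M=t^2|\check\rho|^2f_M .
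\]
As $f_M$ is divisible by $t^k$, comparing coefficients of $t^k$ gives $\nabla^2Z_M=0$. By additivity this holds for all $M\in\cC$.

If $0\ne M\in\cA$, then $Z_M$ is homogeneous and positive on $\rho+\Lambda^+$. The rays through these points are dense in $A$, so $Z_M\ge0$ on $A$. The minimum principle for harmonic functions gives (b).

Finally, suppose that $Z_M=u^rQ$, where $u$ is a linear form of norm one, $u\nmid Q$ and $r\ge2$. Then
\[
\nabla^2Z_M\equiv r(r-1)u^{r-2}Q\not\equiv0\pmod{u^{r-1}},
\]
a contradiction. This proves (c).
\end{proof}

\begin{example}
Let $\mathfrak g=\mathfrak{sl}_3$ and $d=2$, so that $k=1$ and $\kappa=2$. The simple module $L=L(s_2s_1\cdot0)$ has class $[\Delta(s_2s_1\cdot0)]-[\Delta(s_1s_2s_1\cdot0)]$. Hence $Z_L(x)=\frac14\langle x,\check\alpha_2\rangle$, which has a simple zero on the $s_2$-wall and does not vanish identically on the $s_1$-wall.
\end{example}

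\section{Proof of main results}

\subsection{Two-step filtrations}
Fix a simple reflection $s$, with reflecting hyperplane $H$. By the triangle identity of the adjunction, $T_{0\to\mu}(\eta_M)$ is split injective. Therefore
\begin{equation}\label{inj}
R_s(\eta_M):R_sM\to R_sR_sM\ \text{ is injective for every }M\in\cA .
\end{equation}
It is also immediate from the definition of $\Phi_s$ that
\begin{equation}\label{shift}
\Phi_sX\cong X[1]\ \text{ whenever }X\in\cC\text{ and }R_sX=0.
\end{equation}

\begin{lemma}\label{exact}
Let $M$ lie in $\cA$ or in $\Phi_s\cA$. Then $R_sM\in\cA$, and $Z_M$ vanishes on $H$ if and only if $R_sM=0$.
\end{lemma}

\begin{proof}
For $E\in\cA$, the object $R_s\Phi_sE$ is the cone of the injection $R_s(\eta_E)$, so it lies in $\cA$. This proves the first claim.

The polynomial $Z_{R_sM}=Z_M+Z_M\circ s$ is $s$-invariant and equals $2Z_M$ on $H$. An $s$-invariant polynomial that vanishes on $H$ does so to order at least two. By Proposition \ref{Z}(c) and then (b),
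\[
Z_M|_H=0\iff Z_{R_sM}=0\iff R_sM=0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Condition (i) follows from Proposition \ref{Z}(a) and (b).

For (ii), a pair of adjacent alcoves has the form $wA$, $wsA$ with $\ell(ws)>\ell(w)$, and $wA$ is the upper one. Then $\widetilde{ws}=\tilde w\tilde s$. Applying $\Phi(\tilde w)^{-1}$ and Proposition \ref{Z}(a), we may assume that $w=1$. The two hearts are now $\cA$ and $\Phi_s\cA$.

Both t-structures are bounded. By Lemma \ref{exact}, $R_s$ is therefore t-exact from either of them to the standard t-structure. Whichever of the two is used to define the filtration, we get
\[
\cC_0=\cC,\qquad \cC_1=\{X:R_sX=0\},\qquad \cC_2=0 .
\]
Here the description of $\cC_1$ is Lemma \ref{exact}, and $\cC_2=0$ follows from (i) and Proposition \ref{Z}(c). By t-exactness, both sets of truncation functors preserve $\cC_1$.

For $X\in\cC_1$, \eqref{shift} shows that $X\in\cA$ if and only if $X[1]\in\Phi_s\cA$. So the two t-structures on $\cC_1$ differ by $[1]$.

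On $\cC/\cC_1$, consider the t-structure induced by either of the two. An object $X$ lies in degrees $\le0$ exactly when its truncation to degrees $>0$ belongs to $\cC_1$. By t-exactness, this says that $R_sX$ has no standard cohomology in degrees $>0$. This condition is the same for both t-structures, so they agree on $\cC/\cC_1$. \qed

\subsection{Proof of Theorem \ref{T2}}
We write a stability condition as $(\zeta,\cP)$, where $\cP(\phi)$ consists of the semistable objects of phase $\phi$. Its heart is $\cP((0,1])$. We use three facts from \cite{Br1}.
\begin{itemize}
\item A stability condition is determined by its heart and central charge. A finite length heart, together with a charge that sends its nonzero objects to phases in $(0,1]$, defines one (Propositions 2.4 and 5.3).
\item A neighborhood basis at $(\zeta,\cP)$ is given by requiring two quantities to be uniformly small: $|\zeta'(E)/\zeta(E)-1|$ for $\cP$-semistable $E$, and the change in the extreme phases $\phi^\pm(X)$ for $X\ne0$ (\S6).
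\item $\Stab(\cC)$ is a Hausdorff complex manifold, with charts given by $\overline\pi$ (Theorem 1.2).
\end{itemize}
Recall also that if one bounded heart contains another, the two are equal.

For $0<\theta<1$, let $U_\theta\subset\Hom(K^0(\cC),\mathbb C)$ be the open set of charges $\zeta$ that send each simple object of $\cA$ into the half-plane
\[
\{re^{i\pi\phi}:r>0,\ \theta<\phi<\theta+1\}.
\]
Rotating the first fact by $\theta$, each $\zeta\in U_\theta$ gives a stability condition $\sigma_\theta(\zeta)=(\zeta,\cP)$ with $\cP((\theta,\theta+1])=\cA$.

\begin{lemma}\label{cont}
Each $\sigma_\theta(\zeta)$ is locally finite, and $\sigma_\theta:U_\theta\to\Stab(\cC)$ is holomorphic.
\end{lemma}

\begin{proof}
There are finitely many simple objects, so for some $c>0$ we have
\[
|\zeta(M)|\ge\operatorname{Im}\bigl(e^{-i\pi\theta}\zeta(M)\bigr)\ge c\cdot\operatorname{length}(M)\qquad(M\in\cA).
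\]
In particular $|\zeta|\ge c$ on nonzero semistable objects. So the additive function $\operatorname{Re}(e^{-i\pi\phi}\zeta)$ is at least $c/\sqrt2$ on the nonzero objects of $\cP((\phi-\frac14,\phi+\frac14))$. This gives local finiteness.

If $\zeta'\in U_\theta$ differs from $\zeta$ by at most $\delta$ on each simple object, then $|\zeta'(M)/\zeta(M)-1|\le\delta/c$ for all $0\ne M\in\cA$. Thus the phases of all objects of $\cA$ move by a uniformly small amount. So do $\phi^+(M)$ and $\phi^-(M)$, which are the largest phase of a subobject and the smallest phase of a quotient. For any $X\ne0$, the numbers $\phi^\pm(X)$ are read off from its two extreme cohomology objects. Hence $\sigma_\theta$ is a continuous section of $\overline\pi$, and so is holomorphic.
\end{proof}

For $p=(x,y)$, put $\zeta_p=i\mathbf Z(p)=-Z(y)+iZ(x)$. If $p\in S$, then $\zeta_p$ sends the nonzero objects of $\cA$ to phases in $(0,1]$. Indeed, $Z_M(x)\ge0$ by Proposition \ref{Z}(b), and if equality holds then $x\notin A$, so $y\in A$ and $Z_M(y)>0$.

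\begin{lemma}\label{tilt}
Let $p=(x,y)$ satisfy $\zeta_p\in U_\theta$. The heart of $\sigma_\theta(\zeta_p)$ is $\cA$ if $p\in S$, and is $\Phi_s^{-1}\cA$ if $x\in sA$.
\end{lemma}

\begin{proof}
Write $\sigma_\theta(\zeta_p)=(\zeta_p,\cP)$. If $p\in S$, every nonzero object of $\cA$ has phase in $(\theta,1]$. So $\cA\subset\cP((0,1])$, and equality follows.

Now let $x\in sA$, and put $\cB=\Phi_s^{-1}\cA$. By Proposition \ref{Z}, $\operatorname{Im}\zeta_p>0$ on the nonzero objects of $\cB$. For $E\in\cA$, let $T$ and $F$ be the kernel and image of $\eta_E$, so that
\[
0\to T\to E\to F\to0
\]
is exact. By \eqref{inj} we have $R_sT=0$, so $T\in\cB[1]$ by \eqref{shift}. Also $R_sE\to R_sF$ is an isomorphism. By naturality $\eta_F$ is then injective, so $\Phi_sF\in\cA$ and $F\in\cB$.

Thus $T$ has phase $>1$ and $F$ has phase $<1$, whenever they are nonzero. If $E$ is semistable, one of them must vanish. Hence $\cP(\phi)\subset\cB$ for $\theta<\phi\le1$, and $\cP(\phi)\subset\cB[1]$ for $1<\phi\le\theta+1$. This gives $\cP((0,1])\subset\cB$, and equality follows.
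\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $z\in b\tilde S$, define $\imath(z)$ to be the stability condition with heart $\Phi(b)\cA$ and central charge $\zeta_{\pi(z)}$. It exists for $b=1$ by the observation before Lemma \ref{tilt}. By Proposition \ref{Z}(a) it then exists for all $b$, and (1)--(3) hold.

Let $z\in\tilde S$ and $p=\pi(z)=(x,y)$. Choose $\theta\in(0,1)$ smaller than the $\zeta_p$-phases of all simple objects of $\cA$. Then $\zeta_p\in U_\theta$, and hence $\zeta_{p'}\in U_\theta$ for all $p'$ in a small ball $\Omega\subset\hreg$ about $p$. Let $\tilde\Omega$ be the lift of $\Omega$ through $z$. For $z'\in\tilde\Omega\cap\tilde S$, Lemma \ref{tilt} gives
\begin{equation}\label{local}
\imath(z')=\sigma_\theta(\zeta_{\pi(z')}),
\end{equation}
since both sides have the same heart and charge. By Lemma \ref{cont}, $\imath(z)$ is locally finite and $\imath$ is continuous on $\tilde S$.

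Suppose that $p\in V^\circ$. If $x\in A$, then $\tilde\Omega\subset\tilde S$ for small $\Omega$. Otherwise $y\in A$, and $x$ lies on the wall of exactly one simple reflection $s$. For small $\Omega$, the points of $\tilde\Omega\setminus\tilde S$ then lie over $sA\times A$ and belong to $\tilde s^{-1}\tilde S$. There $\imath$ has heart $\Phi_s^{-1}\cA$, so Lemma \ref{tilt} gives \eqref{local} again. In both cases \eqref{local} holds on all of $\tilde\Omega$. Since $\zeta_{p'}$ is polynomial in $p'$, the map $\imath$ is real-analytic near $z$. By equivariance it is real-analytic on $\pi^{-1}(V^\circ)$.

For uniqueness, note that $S$ and $S\cap V^\circ$ are connected, as both contain $A\times V$ as a dense subset. The map $\overline\pi$ is locally injective and $\Stab(\cC)$ is Hausdorff. So a continuous map satisfying (1) on the lift of either set is determined by one value. Condition (2) supplies that value, and (3) determines the rest.
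\end{proof}

\begin{example}\label{counter}
The map $\imath$ need not be continuous outside $\pi^{-1}(V^\circ)$. Take $\mathfrak g=\mathfrak{sl}_3$ and $d=0$. Then $\cA$ consists of direct sums of the trivial module $L$. Since $R_sL=0$, each $\Phi_s$ acts on objects as $[1]$.

The path $p_t=(t\rho,\rho)$, $-1\le t\le1$, lies in $\Vreg$. Lift it to a path $z_t$ with $z_t\in\tilde S$ for $t\ge0$. Inside the convex set $V\times A\subset\hreg$, it can be deformed so that $x$ crosses the three walls one at a time. Hence $z_t\in\tilde w_0^{-1}\tilde S$ for $t<0$, where $w_0$ is the longest element, and there $\imath(z_t)$ has heart $\cA[-3]$. So the phase of $L$ exceeds $3$ for $t<0$, and equals $1$ at $t=0$. By the uniqueness in Theorem \ref{T2}, no continuous map on all of $\widetilde{\Vreg}$ satisfies (1)--(3).
\end{example}

\section{Further directions}

It is natural to ask, as in \cite{ABM}, for a family of stability conditions on the whole universal covering of $\hreg$. Such a family would need a different complexification of $Z$. In Example \ref{counter}, $Z_L$ is a multiple of the product of the positive coroots, so $\mathbf Z$ vanishes at the point $(\omega_1,\omega_2)\in\hreg$ formed by the fundamental weights. The results of \cite{BL} on faces of higher codimension may indicate what should replace $\mathbf Z$.

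\end{document}
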